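\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kbar}{\bar k}
\newcommand{\Ghat}{\hat G}
\newcommand{\Lhat}{\hat L}
\newcommand{\Phat}{\hat P}
\newcommand{\What}{\hat W}
\newcommand{\JW}{{}^{J}\hat W}
\newcommand{\JWK}{{}^{J}\hat W^{K}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\zfr}{\mathfrak{z}}
\newcommand{\Rep}{\text{$\Ghat$-{\tt Rep}}}
\newcommand{\ZipFun}{\text{$\Ghat$-{\tt ZipFun}}^{\mu}}
\newcommand{\set}[2]{\{\,#1\ ;\ #2\,\}}
\newcommand{\iso}{\overset{\sim}{\to}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
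\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Cent}{Cent}

\begin{document}

\title{A short proof of the comparison\\ of zip strata and Bruhat strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ }
Let $\Ghat$ be a possibly disconnected reductive group over a finite field. Wedhorn defined a smooth morphism from the stack of $F$-zips with $\Ghat$-structure to a Bruhat stack and determined which zip strata make up each Bruhat stratum. His proof rests on two theorems of Pink, Wedhorn and Ziegler: the presentation of the first stack as a quotient, and the classification of its points. We prove all of these statements from textbook facts. The classification, usually obtained by induction over auxiliary zip data, follows here from one transitivity lemma applied twice.


\section*{Introduction}

\subsection*{Background}

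An $F$-zip \cite{MW} is a vector bundle in positive characteristic with two filtrations whose graded pieces are matched by Frobenius. One may record its isomorphism class, or merely the relative position of the two filtrations. In a family the first invariant gives the zip strata and the second gives the Bruhat strata. The main result of \cite{Wd} compares the two for $F$-zips with $\Ghat$-structure of a given type $\mu$. In full it consists of three assertions.
\begin{enumerate}
\item[(1)] These objects form a quotient stack $[E\backslash\Ghat_k]$, smooth of dimension $0$ (\cite{Wd}~Theorem~2.3).
\item[(2)] The topological space of this stack is given by an explicit ordered set of shortest coset representatives in the Weyl group (\cite{Wd}~Proposition~2.5).
\item[(3)] The morphism $\beta$ to the Bruhat stack is smooth and representable. It sends a representative to the shortest element of its double coset, and its fibers can be listed (\cite{Wd}~Propositions~2.9 and~2.10, Corollary~2.12).
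\end{enumerate}
Nearly all the work lies in (1) and (2), which \cite{Wd} takes from \cite{PWZ2} and \cite{PWZ1}. The proof of (1) passes through a stack of torsors and uses Ziegler's splitting theorem for filtered fiber functors \cite{Zi}. The proof of (2) attaches to each Bruhat stratum a new zip datum on a Levi subgroup. Induction over these data gives a decomposition into stable pieces, and a further induction enters the closure relation. One then shows that the pieces are orbits, and finally extends everything to disconnected groups.

\subsection*{Zip strata without induction}

We prove (1), (2) and (3) as Theorems~\ref{Quotient}, \ref{Points} and~\ref{Beta}, with no restriction on $\Ghat$, on $\mu$ or on the characteristic. The first section lists the standard facts on algebraic groups that we use. Beyond these we need only the basic results on ordinary fiber functors recalled in Section~\ref{Fiber}.

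The main simplification concerns (2). The group $E$ is built from a Levi subgroup and two unipotent radicals. If one radical is left out, the remaining group acts with finite stabilizers, because these are cut out by equations $h_{ij}^q=(\text{linear form in }h)$. Comparing dimensions then shows that certain double cosets lie in a single orbit (Lemma~\ref{Transitive}). For a Borel subgroup, this puts the Bruhat cell of each shortest representative inside one orbit. For a parabolic subgroup fixed by a monotone map, it shows that every orbit contains such a cell (Lemma~\ref{Exist}). One product of Bruhat cells now gives the closure relation, and a comparison of lengths separates the orbits. No auxiliary zip data occur, and disconnected groups need no separate treatment.

For (1) we choose a splitting for each of the two filtrations; their difference is the required element of $\Ghat$. The splittings come from the lifting property of smooth algebras (Lemma~\ref{Lift}).

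\subsection*{Earlier work}

The theorems are not new, and several ideas in the proofs are borrowed. Lemma~\ref{Transitive} is modelled on the open orbit argument for Lang's theorem \cite{La}. Its consequence for Bruhat cells is known from \cite{PWZ1}; compare the minimal flag strata of \cite{GK}. The chain of parabolic subgroups in Lemma~\ref{Exist} is a form of Oort's canonical filtration \cite{Oo} and is related to the sequences of B\'edard and Lusztig used in \cite{Lu} and \cite{MW}; see also \cite{CL}. Koskivirta \cite{Ko} studies the canonical parabolic subgroup of a stratum by means of the classification. We argue in the opposite direction, and use only that the chain stops. The complete quotient and the multiplication of cells in Lemma~\ref{Closure} appear in \cite{PWZ1}~Section~6. The order $\preceq$ and its antisymmetry go back to \cite{He} and \cite{WdSp}.

The idea of splitting filtered fiber functors by means of the Rees construction is that of \cite{WdExt}, where the lifting step comes from a theorem of Alper, Hall and Rydh on henselian pairs of stacks. We do this step by hand. Graded lifting arguments of this kind are familiar from the study of bundles on $[\mathbb{A}^1/\GG_m]$, see for instance \cite{Hei}. The short deduction of (3) from (1) and (2) is essentially that of \cite{Wd}.

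The paper \cite{PWZ1} also treats isogenies other than Frobenius, and computes dimensions and stabilizers. None of this is needed for (1)--(3), and we do not reprove it.


\section{The Bruhat stack}

\subsection{Quotient stacks}\label{Quot}

Let $k$ be a finite extension of $\FF_q$, let $\kbar$ be an algebraic closure, and put $\Gamma:=\Gal(\kbar/k)$. In arguments about orbits, varieties are identified with their sets of $\kbar$-points. For a smooth affine $k$-group $H$ acting on a $k$-variety $X$ we use two general facts.
\begin{enumerate}
\item[(Q1)] If there are finitely many orbits, the topological space of $[H\backslash X]$ is the quotient by $\Gamma$ of the space of orbits (see e.g.\ \cite{PWZ2}~Section~2.2).
\item[(Q2)] Let $H'\subseteq H$ be a closed subgroup with $H/H'$ complete, and let $Y\subseteq X$ be closed and $H'$-stable. Then $H\cdot Y$ is closed, being the projection of the closed subset $\set{(hH',x)}{h^{-1}x\in Y}$ of $H/H'\times X$.
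\end{enumerate}

\subsection{General notation}

Let $\Ghat$ be a smooth affine group over $\FF_q$ with reductive identity component $G$. Fix a maximal torus and a Borel subgroup $T\subseteq B$ of $G$ over $\FF_q$. Let $F$ be the $q$-Frobenius endomorphism of $\Ghat$, and let $(W,I)$ be the Weyl group of $G$ with its simple reflections. Put $N:=\Norm_{\Ghat}(T)$. Then
\[
\What:=N/T=W\rtimes\Omega,
\]
where $\Omega$ is the stabilizer of $B$. A dot denotes an arbitrary representative in $N$. For $w,w'\in W$ and $\omega,\omega'\in\Omega$ we put $\ell(w\omega):=\ell(w)$, and we write $w'\omega'\le w\omega$ if $\omega'=\omega$ and $w'\le w$ in the Bruhat order.

For $J\subseteq I$ let $P_J=L_J\ltimes U_J$ be the standard parabolic subgroup and $\pi_J\colon P_J\to L_J$ the projection. For a suitable cocharacter $\lambda$ of $T$ one has
\begin{equation}\label{Limit}
\pi_J(p)=\lim_{t\to0}\lambda(t)p\lambda(t)^{-1}.
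\end{equation}
Let $\Omega_J$ be the stabilizer of $J$ in $\Omega$, let $w_{0,J}$ be the longest element of $W_J$, and put $w_0:=w_{0,I}$. For $J,K\subseteq I$ let $\JW$ (resp.\ $\JWK$) be the set of $w\in\What$ that are shortest in $W_Jw$ (resp.\ in $W_JwW_K$). With the same notation for $W$,
\[
\JW={}^JW\,\Omega,\qquad
\JWK=\set{w\omega}{\omega\in\Omega,\ w\in{}^JW^{\omega(K)}}.
\]

The following facts are standard for $G$ (see \cite{Sp}~Chapter~8, \cite{Bou}~Chapter~IV, \S\S1--2, and \cite{Bo}~14.22). They carry over to $\Ghat$ upon multiplying on the right by the elements $\dot\omega$, which normalize $B$.
\begin{enumerate}
\item[(B1)] $\Ghat$ is the disjoint union of the cells $BwB$ for $w\in\What$, and $\overline{BwB}=\bigcup_{y\le w}ByB$.
\item[(B2)] One has $ByB\cdot BzB\subseteq\bigcup_{y'\le y}By'zB$. If $\ell(yz)=\ell(y)+\ell(z)$, the product equals $ByzB$.
\item[(B3)] An element $w$ lies in $\JW$ if and only if $w^{-1}$ maps the simple roots of $J$ to positive roots, that is, $\dot w^{-1}(B\cap L_J)\dot w\subseteq B$. In this case $\ell(xw)=\ell(x)+\ell(w)$ for all $x\in W_J\Omega_J$.
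\item[(B4)] If $Q$ is a parabolic subgroup of $G$, then $\pi_J(P_J\cap Q)$ is a parabolic subgroup of $L_J$. If $T\subseteq Q$, it equals $L_J\cap Q$ by \eqref{Limit}.
\end{enumerate}

\subsection{Double cosets}\label{Double}

Let $J,K\subseteq I$ be $\Gamma$-stable subsets, and let $\Theta\subseteq\Omega_J$ and $\Delta\subseteq\Omega_K$ be $\Gamma$-stable subgroups. The groups $\Phat_{J,\Theta}:=P_J\Theta$ and $\Phat_{K,\Delta}:=P_K\Delta$ are defined over $k$. The \emph{Bruhat stack} is
\[
\Bcal:=[\Phat_{J,\Theta}\backslash\Ghat_k/\Phat_{K,\Delta}].
\]
By (B1) and (B2), $\Phat_{J,\Theta}\dot w\Phat_{K,\Delta}$ is the union of the cells indexed by $\Theta W_JwW_K\Delta$. So the double cosets correspond to the classes $[w]\in\Theta\backslash\JWK/\Delta$. By (Q2) the closure of the double coset of $w$ is the union of the double cosets of all $y\le w$, and the shortest element of $W_JyW_K$ is again $\le w$. Hence the topological space of $\Bcal$ is $\Gamma\backslash(\Theta\backslash\JWK/\Delta)$, with specialization induced by the Bruhat order.

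The next lemma is due to Howlett (see \cite{PWZ1}~Proposition~2.8). We include a proof.

\begin{lemma}\label{Howlett}
Let $J,K\subseteq I$ be any subsets, let $w\in{}^JW^K$, and put $J':=K\cap w^{-1}Jw$. Then ${}^JW\cap W_JwW_K=\set{wy}{y\in{}^{J'}W_K}$.
\end{lemma}

\begin{proof}
Let $y\in W_K$ and let $\alpha$ be a simple root of $J$. The root $w^{-1}\alpha$ is positive. If it is not a root of $L_K$, it stays positive under $y^{-1}$. If it is a root of $L_K$, it is simple, because $w$ maps the simple roots of $K$ to positive roots and $\alpha$ is not a sum of several positive roots. The roots arising in this second way are exactly the simple roots of $J'$. By (B3), $wy\in{}^JW$ if and only if $y\in{}^{J'}W_K$. Finally, as $wW_{J'}\subseteq W_Jw$, every coset of $W_J$ in $W_JwW_K$ contains such an element $wy$.
\end{proof}


\section{The strata of $F$-zips with $\Ghat$-structure}

\subsection{Filtered fiber functors}\label{Fiber}

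Let $\Rep$ be the category of finite-dimensional representations of $\Ghat$ over $\FF_q$, and let $R$ be an $\FF_q$-algebra. A \emph{fiber functor} over $R$ is an exact $\FF_q$-linear tensor functor from $\Rep$ to finite projective $R$-modules. Isomorphisms of such functors are understood to respect tensor products. By \cite{DM}~Proposition~2.8 and Theorem~3.2, the functor $V\mapsto V_R:=V\otimes R$ has automorphism group $\Ghat(R)$, and every fiber functor is fpqc-locally isomorphic to it. By descent, the isomorphisms between two fiber functors are therefore represented by a smooth affine $R$-scheme.

\emph{Graded} and \emph{filtered} fiber functors are defined in the same way. Here filtrations are finite, are indexed by $\ZZ$, and have projective graded pieces. A sequence of filtered modules is exact if it is exact on each step of the filtration.

\begin{lemma}\label{Lift}
Let $\eta$ and $\eta'$ be filtered fiber functors over $R$. Every isomorphism $a\colon\gr\eta\iso\gr\eta'$ of graded fiber functors is induced by an isomorphism $\eta\iso\eta'$ of filtered fiber functors.
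\end{lemma}

\begin{proof}
Changing the signs of the indices if necessary, we may assume that the filtrations descend. The Rees module of a filtered module $(M,C^\bullet)$ is the graded $R[t]$-module
\[
\tilde M:=\bigoplus_i C^iM\cdot t^{-i}\subseteq M[t,t^{-1}].
\]
One has $\tilde M/t\tilde M=\gr M$ and $\tilde M/(t-1)\tilde M=M$, and $C^iM$ is the image of the part of degree $-i$. The filtration of a single module splits, so $M\mapsto\tilde M$ is an exact tensor functor to finite projective $R[t]$-modules. Thus we obtain fiber functors $\tilde\eta$ and $\tilde\eta'$ over $R[t]$, and their isomorphisms are represented by a smooth $R[t]$-algebra $A$.

The gradings make $\GG_m$ act on $\Spec A$, compatibly with its action on $\Spec R[t]$. So $A=\bigoplus_dA_d$ is a graded $R[t]$-algebra, and graded homomorphisms out of $A$ correspond to isomorphisms that preserve degrees. In particular $a$ is a graded homomorphism $f_1\colon A\to R[t]/(t)$.

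Let $f_r\colon A\to R[t]/(t^r)$ be a graded homomorphism of $R[t]$-algebras, with $r\ge1$. By smoothness it lifts to a homomorphism $h\colon A\to R[t]/(t^{r+1})$. For $x\in A_d$ let $f_{r+1}(x)$ be the component of degree $d$ of $h(x)$. This defines a graded $R[t]$-linear lift of $f_r$ which preserves $1$. The difference $\varepsilon:=h-f_{r+1}$ takes values in the ideal $(t^r)$, whose square is zero. Hence for $x\in A_d$ and $y\in A_e$,
\[
h(xy)=f_{r+1}(x)f_{r+1}(y)+f_{r+1}(x)\varepsilon(y)+\varepsilon(x)f_{r+1}(y).
\]
The last two terms have no component of degree $d+e$. So $f_{r+1}$ is multiplicative.

In each degree the sequence $(f_r)$ becomes constant. It therefore defines a graded homomorphism $A\to R[t]$, that is, a graded isomorphism $\tilde\eta\iso\tilde\eta'$ lifting $a$. Now put $t=1$.
\end{proof}

\subsection{$\Ghat$-zip functors}

An \emph{$F$-zip} over a $k$-scheme $S$ is a vector bundle $\Mscr$ with a descending filtration $C^\bullet$ and an ascending filtration $D_\bullet$ by subbundles, together with a graded isomorphism $\varphi\colon(\gr_C\Mscr)^{(q)}\iso\gr^D\Mscr$. Here $(\ )^{(q)}$ denotes Frobenius pullback. A \emph{$\Ghat$-zip functor} is an exact $\FF_q$-linear tensor functor $\zfr$ from $\Rep$ to $F$-zips over $S$.

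Fix a cocharacter $\mu$ of $\Ghat_k$. Its weight spaces $V^i\subseteq V_k$ define a graded fiber functor $\gamma_\mu$. One says that $\zfr$ has \emph{type $\mu$} if $\gr_C\circ\zfr$ is fpqc-locally isomorphic to $\gamma_\mu$. By descent for vector bundles, these functors form an fpqc stack $\ZipFun$.

Put $\Lhat:=\Cent_{\Ghat_k}(\mu)$. Let $\Phat_+$ (resp.\ $\Phat_-$) be the subgroup scheme of $\Ghat_k$ that preserves the descending (resp.\ ascending) filtration defined by $\mu$ on every representation. These groups are smooth, and $\Phat_\pm=\Lhat\ltimes U_\pm$, where $U_\pm$ are the unipotent radicals of two opposite parabolic subgroups of $G_k$ (\cite{CGP}~Section~2.1). The projection to $\Lhat$ is given by the action on graded pieces. The \emph{zip group}
\begin{equation}\label{ZipGroup}
E:=\set{(um,\,vF(m))}{m\in\Lhat,\ u\in U_+,\ v\in U_-^{(q)}}\subseteq\Phat_+\times\Phat_-^{(q)}
\end{equation}
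acts on $\Ghat_k$ by $(p,p')\cdot g:=pgp'^{-1}$.

Let $R$ be a $k$-algebra and $g\in\Ghat(R)$. Since $V_R^{(q)}=V_R$ canonically, we can define a zip functor $\zfr(g)$ of type $\mu$ by endowing $V_R$ with
\[
C^i:=\bigoplus_{j\ge i}V_R^j,\qquad
D_i:=g\Bigl(\bigoplus_{j\le i}(V_R^j)^{(q)}\Bigr),\qquad
\varphi:=\gr(g).
\]

\begin{theorem}\label{Quotient}
The rule $g\mapsto\zfr(g)$ defines an isomorphism $[E\backslash\Ghat_k]\iso\ZipFun$. Thus $\ZipFun$ is a smooth algebraic stack of dimension $0$ over $k$.
\end{theorem}

\begin{proof}
An isomorphism $\zfr(g)\to\zfr(g')$ is an element $p\in\Ghat(R)$ that respects $C^\bullet$, $D_\bullet$ and $\varphi$. With $p':=g'^{-1}pg$, these three conditions read
\[
p\in\Phat_+(R),\qquad p'\in\Phat_-^{(q)}(R),\qquad \gr(p')=\gr(p)^{(q)}.
\]
So the isomorphisms are exactly the elements $(p,p')\in E(R)$ that carry $g$ to $g'$. This gives a fully faithful morphism of stacks.

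Both sides are fpqc stacks, as $E$ is smooth and affine. It remains to see that every $\zfr$ of type $\mu$ is locally of the form $\zfr(g)$. We may assume that the base is $\Spec R$ and that there is an isomorphism $a\colon\gamma_\mu\iso\gr_C\circ\zfr$. By Lemma~\ref{Lift}, $a$ lifts to an isomorphism $c\colon V_R\iso\zfr(V)$ of fiber functors that carries the descending filtration of $\mu$ to $C^\bullet$. Likewise $\varphi\circ a^{(q)}$ lifts to an isomorphism $d\colon V_R\iso\zfr(V)$ that carries the ascending filtration of $\mu^{(q)}$ to $D_\bullet$. Then $g:=c^{-1}d$ lies in $\Ghat(R)$, and $c$ is an isomorphism $\zfr(g)\iso\zfr$.

The last assertion holds because $\Ghat$ is smooth and $\dim E=\dim\Ghat$.
\end{proof}

\subsection{Zip strata}

Conjugating $\mu$ under $G(k)$ does not change $\ZipFun$. So, as in \cite{Wd}, we take $\mu$ to be a dominant cocharacter of $T_k$. Let $J\subseteq I$ correspond to the simple roots orthogonal to $\mu$, and put $L:=L_J$ and $B_L:=B\cap L$. Then $U_+=U_J$ and $\Lhat=L\Theta$, where $\Theta$ is the stabilizer of $\mu$ in $\Omega$. Everything proved below about $[E\backslash\Ghat_k]$ holds for any $\Gamma$-stable subgroup $\Theta\subseteq\Omega_J$, with $\Lhat:=L\Theta$, $\Phat_\pm:=\Lhat U_\pm$ and $E$ as in \eqref{ZipGroup}. Set
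\[
K:=w_0F(J)w_0,\qquad \Delta:=F(\Theta),\qquad x_0:=w_0w_{0,F(J)}=w_{0,K}w_0.
\]
Choose a representative $g_0\in N$ of $x_0$, and define $\psi(g):=g_0F(g)g_0^{-1}$. This is a bijective endomorphism of $\Ghat$, and it induces an automorphism $\psi$ of $\What$. The element $x_0$ maps the simple roots of $F(J)$ to those of $K$, and the roots of $F(U_-)$ to those of $U_K$. It commutes with $\Delta$, because $\Delta$ preserves $I$ and $F(J)$. Hence
\begin{equation}\label{Psi}
\begin{gathered}
\psi(L)=L_K,\qquad\psi(B_L)=B\cap L_K,\qquad\psi(U_-)=U_K,\\
\psi(J)=K,\qquad\psi(\Theta)=\Delta.
\end{gathered}
\end{equation}
In particular $\psi$ preserves lengths on $W_J$, and $\Theta$ acts on $\JW$ by $\theta\cdot_\psi w:=\theta w\psi(\theta)^{-1}$. Let $\Xi$ be the set of orbits of this action. For $w,w'\in\JW$ write
\[
w'\preceq w\quad:\Longleftrightarrow\quad xw'\psi(x)^{-1}\le w\ \text{ for some }x\in W_J\Theta.
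\]

The translation $g\mapsto gg_0^{-1}$ turns the orbits of $E$ into those of
\[
E':=\set{(um,\,v\psi(m))}{m\in\Lhat,\ u\in U_J,\ v\in U_K}.
\]
We write $O(g)$ for the $E'$-orbit of $g\in\Ghat$. For a closed connected subgroup $H\subseteq L$ we put
\[
H^*:=\psi(H)U_K\subseteq P_K.
\]
By \eqref{Psi} we have $B_L^*=B$, and $H^*$ is parabolic in $G$ if $H$ is parabolic in $L$.

\begin{lemma}\label{Transitive}
Let $H\subseteq L$ be a closed connected subgroup, and let $g\in\Ghat$ satisfy $g^{-1}Hg\subseteq H^*$. Then $U_JH\,g\,H^*\subseteq O(g)$.
\end{lemma}

\begin{proof}
By hypothesis $HgH^*=gH^*$. So the subgroup
\[
E_H:=\set{(h,\,v\psi(h))}{h\in H,\ v\in U_K}
\]
of $E'$ acts on the irreducible variety $gH^*$. Both have dimension $\dim H+\dim U_K$.

We claim that all stabilizers are finite. If $(h,v\psi(h))$ fixes a point $z$, then $z^{-1}hz=v\psi(h)$. Thus $h$ determines $v$, and
\[
F(h)=g_0^{-1}\,\pi_K(z^{-1}hz)\,g_0.
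\]
Embed $\Ghat$ in some $\GL_d$ over $\FF_q$. By \eqref{Limit}, $\pi_K$ takes the block diagonal part of a matrix with respect to the weight spaces of a cocharacter, so it extends to a linear map on all matrices. The entries of $h$ therefore satisfy equations
\[
h_{ij}^{\,q}=\lambda_{ij}(h)\qquad(1\le i,j\le d)
\]
with linear forms $\lambda_{ij}$ that do not depend on $h$. The algebra defined by these equations is spanned by the monomials with all exponents less than $q$. Hence there are only finitely many solutions, which proves the claim.

Every orbit of $E_H$ in $gH^*$ thus has full dimension and is open. So there is only one orbit. As $U_J\times1\subseteq E'$, we get $U_JHgH^*=U_JgH^*\subseteq O(g)$.
\end{proof}

For $w\in\JW$ the lemma applies to $H=B_L$ and $g=\dot w$, by (B3). It gives
\begin{equation}\label{Cell}
BwB\subseteq O_w:=O(\dot w).
\end{equation}
In particular $O_w$ does not depend on the representative $\dot w$.

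\begin{lemma}\label{Exist}
Every $E'$-orbit is of the form $O_w$ with $w\in\JW$.
\end{lemma}

\begin{proof}
Let $g\in\Ghat$. By (B4),
\[
f_g(H):=\pi_J(P_J\cap gH^*g^{-1})
\]
defines a map from the set of parabolic subgroups of $L$ to itself, and this map preserves inclusions. So the chain $L\supseteq f_g(L)\supseteq f_g^2(L)\supseteq\cdots$ stops at some $H$ with $f_g(H)=H$. For $m\in L$ this equation persists if we replace $(g,H)$ by $(mg\psi(m)^{-1},mHm^{-1})$. We may therefore assume $B_L\subseteq H$. Then both $U_JH$ and $H^*$ contain $B$.

Write $g=bnb'$ with $b,b'\in B$ and $n\in N$. Then $f_g(H)$ is the conjugate of $f_n(H)$ by $\pi_J(b)\in H$. Together with (B4) this gives
\[
H=f_n(H)=L\cap nH^*n^{-1}.
\]
So Lemma~\ref{Transitive} applies to $H$ and $n$, and $O(n)$ contains both $g$ and $nH^*$.

The group $n^{-1}B_Ln$ is a connected solvable subgroup of $H^*$ containing $T$. It lies in a Borel subgroup of $H^*$, which contains $T$ and hence equals $n_1Bn_1^{-1}$ for some $n_1\in N\cap H^*$. By (B3), $nn_1$ represents an element $w\in\JW$. Since $nn_1\in nH^*$, we have $O(g)=O_w$.
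\end{proof}

\begin{lemma}\label{Closure}
For $w,w'\in\JW$ one has $O_{w'}\subseteq\overline{O_w}$ if and only if $w'\preceq w$.
\end{lemma}

\begin{proof}
The elements of $E'$ with $m\in B_L$ form a subgroup of $B\times B$. The quotient of $E'$ by this subgroup is the complete variety $\Lhat/B_L$. By (Q2) and \eqref{Cell} we get $\overline{O_w}=E'\cdot\overline{BwB}$. So $O_{w'}\subseteq\overline{O_w}$ if and only if
\begin{equation}\label{Meet}
p\,\dot w'\in\overline{BwB}\,p'\qquad\text{for some }(p,p')\in E'.
\end{equation}
If $xw'\psi(x)^{-1}\le w$ with $x\in W_J\Theta$, this holds for $(p,p')=(\dot x,\psi(\dot x))$.

Conversely, let $(p,p')=(um,v\psi(m))$ satisfy \eqref{Meet}. By (B1) for $\Lhat$ we have $m\in B_L\dot xB_L$ for some $x\in W_J\Theta$. Then $p\in BxB$ and $p'\in B\psi(x)B$. By (B1)--(B3), the left side of \eqref{Meet} lies in $Bxw'B$, and the right side lies in $\bigcup_{y\le w}By\psi(x)B$. Hence $xw'=y\psi(x)$ for some $y\le w$.
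\end{proof}

\begin{lemma}\label{Length}
If $w'\preceq w$, then $\ell(w')\le\ell(w)$. If the lengths are equal, then $w\in\Theta\cdot_\psi w'$.
\end{lemma}

\begin{proof}
After moving $w'$ in its $\Theta$-orbit, we have $xw'=y\psi(x)$ with $x\in W_J$ and $y\le w$. Then
\[
\ell(x)+\ell(w')=\ell(y\psi(x))\le\ell(y)+\ell(x)\le\ell(w)+\ell(x).
\]
Suppose that $\ell(w')=\ell(w)$. Then $y=w$, and lengths add in the product $w\psi(x)$. So $w\le w\psi(x)=xw'$. Passing to a subword, we find $w=x_1w_1$ with $x_1\in W_J$ and $w_1\le w'$. As $w$ is the shortest element of $W_Jw$, we have $\ell(w)\le\ell(w_1)\le\ell(w')$. Both inequalities are equalities, whence $w=w_1=w'$.
\end{proof}

\begin{theorem}\label{Points}
The relation $\preceq$ induces a partial order on $\Xi$. Sending $w\in\JW$ to the $E$-orbit of $\dot wg_0$ induces a homeomorphism from $\Gamma\backslash\Xi$ onto the topological space of $[E\backslash\Ghat_k]$. Here the closed subsets of $\Xi$ are those that are stable under passing to smaller elements.
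\end{theorem}

\begin{proof}
The map $w\mapsto O_w$ factors through $\Xi$, since $(\dot\theta,\psi(\dot\theta))\in E'$ for $\theta\in\Theta$. It reaches every orbit by Lemma~\ref{Exist}. If $O_w=O_{w'}$, then $w\preceq w'$ and $w'\preceq w$ by Lemma~\ref{Closure}, so $w$ and $w'$ have the same image in $\Xi$ by Lemma~\ref{Length}. Thus $\Xi$ is in bijection with the set of orbits. By Lemma~\ref{Closure}, $\preceq$ corresponds to the closure order.

Now translate by $g_0$. An element $\gamma\in\Gamma$ fixes $x_0$, so $\gamma(\dot wg_0)g_0^{-1}$ represents $\gamma(w)$. Hence the bijection between $\Xi$ and the set of $E$-orbits is $\Gamma$-equivariant, and (Q1) finishes the proof.
\end{proof}

\subsection{Zip strata and Bruhat strata}

Let $\Bcal$ be the Bruhat stack of $(J,\Theta,K,\Delta)$. We have $\Phat_+=\Phat_{J,\Theta}$. By \eqref{Psi}, $\Phat_-^{(q)}$ is the stabilizer of the point
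\begin{equation}\label{BasePoint}
g_0^{-1}\Phat_{K,\Delta}=\dot w_0\Phat_{K,\Delta}
\end{equation}
of $\Ghat_k/\Phat_{K,\Delta}$. This point is $k$-rational, because $\Gamma$ fixes $w_0$. Put $\Pi:=\Phat_+\times\Phat_-^{(q)}$. Then $g\mapsto g\dot w_0\Phat_{K,\Delta}$ identifies $[\Pi\backslash\Ghat_k]$ with $\Bcal$, and the inclusion $E\subseteq\Pi$ defines
\[
\beta\colon[E\backslash\Ghat_k]\longrightarrow\Bcal.
\]
When $\Theta$ is the stabilizer of $\mu$, the source is $\ZipFun$ by Theorem~\ref{Quotient}, and $\beta$ is the morphism of \cite{Wd}~Section~2.3.

\begin{theorem}\label{Beta}
\begin{enumerate}
\item[\upshape(1)] The morphism $\beta$ is affine, surjective, and smooth of relative dimension $\dim L_J$. In particular it is representable and of finite type.
\item[\upshape(2)] On topological spaces $\beta$ is induced by the $\Gamma$-equivariant order preserving map
\[
\beta_0\colon\Xi\longrightarrow\Theta\backslash\JWK/\Delta
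\]
that sends the class of $w\in\JW$ to the class of the shortest element of $W_JwW_K$.
\item[\upshape(3)] Let $\omega\in\Omega$ and $w\in{}^JW^{\omega(K)}$. The fiber of $\beta_0$ over $[w\omega]$ consists of the classes
\[
\Theta\cdot_\psi wy\omega\delta\qquad\text{with}\quad y\in{}^{\omega(K)\cap w^{-1}Jw}W_{\omega(K)},\quad\delta\in\Delta.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The map $E\times\Lhat^{(q)}\to\Pi$, $(e,m)\mapsto e\cdot(1,m)$, is an isomorphism of schemes, so $E\backslash\Pi\cong\Lhat^{(q)}$. The base change of $\beta$ along the smooth covering $\Ghat_k\to[\Pi\backslash\Ghat_k]$ is the projection $(E\backslash\Pi)\times\Ghat_k\to\Ghat_k$, which has all the stated properties.

(2) By \eqref{BasePoint}, $\beta$ sends the orbit of $\dot wg_0$ to the double coset of $\dot w$. Now apply Theorem~\ref{Points} and Section~\ref{Double}. The orders are preserved because both are closure orders.

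(3) The class of an element of $\JW$ lies over $[w\omega]$ if and only if the element belongs to $\Theta W_Jw\omega W_K\Delta$. Since $\psi(\Theta)=\Delta$, the action $\cdot_\psi$ removes the factor $\Theta$ on the left. So the fiber is represented by
\[
\JW\cap W_Jw\omega W_K\Delta=\bigl({}^JW\cap W_JwW_{\omega(K)}\bigr)\,\omega\Delta,
\]
and Lemma~\ref{Howlett} applies.
\end{proof}

Finally let $\Theta$ be the stabilizer of $\mu$. A $\Ghat$-zip functor of type $\mu$ over a scheme or an algebraic stack $S$ is a morphism $\zeta\colon S\to\ZipFun$. Its \emph{zip strata} and its \emph{Bruhat strata} are the inverse images of the residual gerbes under $\zeta$ and under $\beta\circ\zeta$, respectively. Pulling back Theorem~\ref{Beta} along $\zeta$ gives:

\begin{corollary}
The Bruhat stratum of $S$ attached to the $\Gamma$-orbit of $[w\omega]$ is, as a set, the union of the zip strata attached to the $\Gamma$-orbits of the classes listed in Theorem~\ref{Beta}~{\upshape(3)}.
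\end{corollary}


\begin{thebibliography}{PWZ2}

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber, G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[DM]{DM} P.~Deligne, J.~S.~Milne, \emph{Tannakian categories}, in: Lecture Notes in Math.\ 900, Springer, 1982.

\bibitem[GK]{GK} W.~Goldring, J.-S.~Koskivirta, \emph{Stratifications of flag spaces and functoriality}, arXiv:1608.01504.

\bibitem[He]{He} X.~He, \emph{The $G$-stable pieces of the wonderful compactification}, Trans.\ Amer.\ Math.\ Soc.\ 359 (2007); arXiv:math/0412302.

\bibitem[Hei]{Hei} J.~Heinloth, \emph{Hilbert--Mumford stability on algebraic stacks and applications to $G$-bundles on curves}, \'Epijournal G\'eom.\ Alg\'ebrique 1 (2017).

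\bibitem[Ko]{Ko} J.-S.~Koskivirta, \emph{Normalization of closed Ekedahl--Oort strata}, arXiv:1703.05197.

\bibitem[LaC]{CL} C.~Lang, \emph{Abstract zip data}, arXiv:2505.13203.

\bibitem[LaS]{La} S.~Lang, \emph{Algebraic groups over finite fields}, Amer.\ J.\ Math.\ 78 (1956).

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Parabolic character sheaves I, II}, Moscow Math.\ J.\ 4 (2004).

\bibitem[MW]{MW} B.~Moonen, T.~Wedhorn, \emph{Discrete invariants of varieties in positive characteristic}, Int.\ Math.\ Res.\ Not.\ (2004).

\bibitem[Oo]{Oo} F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, in: Progr.\ Math.\ 195, Birkh\"auser, 2001.

\bibitem[PWZ1]{PWZ1} R.~Pink, T.~Wedhorn, P.~Ziegler, \emph{Algebraic zip data}, Doc.\ Math.\ 16 (2011); arXiv:1010.0811.

\bibitem[PWZ2]{PWZ2} R.~Pink, T.~Wedhorn, P.~Ziegler, \emph{$F$-zips with additional structure}, Pacific J.\ Math.\ 274 (2015); arXiv:1208.3547.

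\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem[Wd1]{Wd} T.~Wedhorn, \emph{Bruhat strata and $F$-zips with additional structures}, arXiv:1302.6715.

\bibitem[Wd2]{WdSp} T.~Wedhorn, \emph{Specialization of $F$-zips}, arXiv:math/0507175.

\bibitem[Wd3]{WdExt} T.~Wedhorn, \emph{Extension and lifting of $G$-bundles on stacks}, arXiv:2311.05151.

\bibitem[Zi]{Zi} P.~Ziegler, \emph{Graded and filtered fiber functors on Tannakian categories}, J.\ Inst.\ Math.\ Jussieu 14 (2015); arXiv:1111.1981.

\end{thebibliography}

\end{document}
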